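\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Supersymmetry in the two-channel Kondo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosonization turns the two-channel Kondo model into either an interacting
resonant level model or a $(\sigma,\tau)$ model. For equal channels and a
suitable cut-off, each of these Hamiltonians is shown to be the square of a
supercharge, up to a constant. This third representation gives rigorous results
far from any solvable point. The supersymmetry is spontaneously broken
throughout the antiferromagnetic range $0<J_z<4\pi v_F$, $J_\perp\neq0$, where
the vacuum energy is bounded above and below by the Kondo scale. It is unbroken
in a ferromagnetic wedge, where the ground state energy follows in closed form.
The Majorana zero mode is the Goldstone fermion, and its weight on the impurity
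is bounded below uniformly in the system size. The conductance and the dynamical
susceptibility bound one another at every frequency below the cut-off. Combined
with the known fixed point theory, this determines the amplitudes of the
non-Fermi liquid terms from the ground state energy.
\end{abstract}
\maketitle

A spin one-half coupled equally to two channels of electrons is the simplest
impurity that fails to form a Fermi liquid~\cite{nb}. Its thermodynamics are
known from the Bethe Ansatz~\cite{bethe} and its low-energy correlations from
conformal field theory~\cite{al}. Both give a residual entropy of
$\frac12\ln2$, which is the entropy of one Majorana fermion.

Two reformulations make this fermion visible. In the resonant level model of
Emery and Kivelson~\cite{ek,sg} it decouples at the Toulouse point
$J_z=2\pi v_F$. In the $(\sigma,\tau)$ model of Coleman, Ioffe and
Tsvelik~\cite{cit} it decouples at infinite exchange. Schofield~\cite{schofield}
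obtained both from the original Hamiltonian by bosonization, and so established
that the three models are equivalent. The correspondence can also be understood
through $SO(8)$ triality~\cite{ml}. It has been tested at the fixed
points~\cite{ye}, and the resonant level mapping has been made precise on a
finite ring~\cite{zvd}. It remains in use~\cite{kb}, although its conventional
form has been questioned~\cite{lbs}.

So far the equivalence has yielded controlled results only near the points where
one of the models is free. Elsewhere, and in particular at weak coupling, the
zero mode is inferred from scaling, from numerical work, or from the entropy. I
know of no construction of it as an operator at general coupling, and of no
bound on its overlap with the impurity.

Here I strengthen the equivalence for equal channels by showing that both of
Schofield's Hamiltonians have a local square root $Q$. The zero mode is
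$Q/|Q|$. The ground state eigenvalue of $Q$ obeys differential inequalities that
have the form of the Anderson--Yuval--Hamann scaling equations~\cite{ayh} but
involve no expansion in the couplings. From these I prove that the zero mode
survives over the whole antiferromagnetic range $0<J_z<4\pi v_F$. I then use $Q$
to relate transport to the spin dynamics.

The algebraic ingredients are not new. Three Majorana fields carry a
supercurrent~\cite{gko}, and current--current interactions at level two are known
to preserve a supersymmetry~\cite{abl}. The associated kinks appear in Fendley's
description of the Kondo problem~\cite{fendley}. Supercharges with boundary terms
like those below occur in integrable field theory~\cite{warner}, in tachyon
condensation~\cite{hkm}, and in supersymmetric Wess--Zumino--Witten
models~\cite{moore}. The positivity argument is modelled on the Ising
representation of the spin-boson problem~\cite{spohn}. To my knowledge, the
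identity at finite cut-off for the electronic two-channel model is new, as are
the bounds derived from it.

I begin with the resonant level form, whose derivation I take from
Refs.~\onlinecite{schofield,zvd}. Set $v_F=\hbar=1$ and place the electrons on a
ring of length $L$. Let $\Delta=2\pi/L$ and $q=\Delta,2\Delta,\dots$. When the
electron number is odd, the spin-flavor fermion $\psi_{s_-}$ is periodic and the
conserved total spin $N$ is an integer. Apart from a constant and free spectator
fields, the Hamiltonian is
\begin{align}
{\cal H}&={\cal H}_0+\lambda S_z\,j-ig\,b\gamma, \qquad
\lambda=\frac{J_z}{2\pi}-1,\qquad g=\frac{J_\perp}{2\pi\sqrt{2\alpha}},
\label{ham}\\
{\cal H}_0&=\tfrac12\Delta N^2+\sum_q q\,(\beta_q^\dagger\beta_q+c_q^\dagger c_q).
\end{align}
Here $\alpha$ is the short distance of the bosonization formula. The impurity is
a pair of Majorana operators with $a^2=b^2=1$ and $S_z=-iab/2$, so that
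\begin{equation}
[S_z,a]=2S_za=ib. \label{sza}
\end{equation}
The bosons $\beta_q$ are the modes of the spin density $\rho_{s_+}$. The fermions
$c_q$ are the modes of
$\gamma(x)=\sqrt\pi(\psi_{s_-}^\dagger+\psi_{s_-})$. The spectators are the
charge and flavor fields and
$\tilde\gamma(x)=-i\sqrt\pi(\psi_{s_-}^\dagger-\psi_{s_-})$. I regularize
$j=2\pi\rho_{s_+}(0)$ and $\gamma=\gamma(0)$ with the {\em same} cut-off
$D=M\Delta$:
\begin{equation}
j=\Delta N+\sum_{q\le D}\sqrt{q\Delta}\,(\beta_q+\beta_q^\dagger),\qquad
\gamma=\sqrt{\Delta/2}\,\gamma_0+\sqrt\Delta\sum_{q\le D}(c_q+c_q^\dagger).
\end{equation}
The zero momentum mode has $\gamma_0^2=1$, and so
$\gamma^2=\Lambda\equiv D+\Delta/2$.

The free fields have the supercharge
\begin{equation}
Q_0=\int\! dx\,\gamma(x)\rho_{s_+}(x)
=\sqrt{\Delta/2}\,\gamma_0N+\sum_q\sqrt q\,(c_q^\dagger\beta_q+\beta_q^\dagger c_q),
\label{q0}
\end{equation}
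which obeys $Q_0^2={\cal H}_0$, $\{Q_0,\gamma\}=j$ and $\{Q_0,a\}=0$. For
$\lambda\neq0$ define
\begin{equation}
Q=Q_0+\lambda S_z\gamma+Fa,\qquad F=g/\lambda. \label{q}
\end{equation}
By Eq.~\ref{sza}, $\{S_z\gamma,a\}=-ib\gamma$. The cross terms in $Q^2$ are
therefore the two exchange interactions, and
\begin{equation}
Q^2={\cal H}+F^2+\tfrac14\lambda^2\Lambda. \label{square}
\end{equation}
This holds for every size, cut-off and coupling. As the Toulouse point is
approached, $\lambda Q$ tends to $ga$, the decoupled Majorana fermion of Emery
and Kivelson.

The $(\sigma,\tau)$ model has a similar square root, which keeps the rotational
symmetry explicit. Introduce periodic Majorana fields with
$\{\Psi^k(x),\Psi^l(y)\}=\delta^{kl}\delta(x-y)$, such that
$\sigma^n+\tau^n=-i\Psi^k\Psi^l$ for $(k,l,n)$ cyclic~\cite{cit}. Since
$\sigma^3+\tau^3=\rho_{s_+}$ and $\Psi^3=\pm\gamma(x)/\sqrt{2\pi}$,
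Eq.~\ref{q0} becomes, up to a sign,
$Q_0=-i\sqrt{2\pi}\int\Psi^1\Psi^2\Psi^3dx$. Thus
$\{Q_0,\Psi^n\}=\sqrt{2\pi}(\sigma^n+\tau^n)$. Let $f$ be a smooth approximation
to the delta function and put $\Psi_f^n=\int f\Psi^ndx$. For real $u_n$, the
relation $[S^k,S^l]=iS^n$ gives
\begin{align}
\Big(Q_0+\sum_n\frac{u_nS^n\Psi^n_f}{\sqrt{2\pi}}\Big)^2={\cal H}_0
&+\sum_nS^n\Big[u_n\!\int\! f\,(\sigma^n+\tau^n)\,dx
-\frac{u_ku_l}{2\pi}\big(-i\Psi^k_f\Psi^l_f\big)\Big]\nonumber\\
&+\frac{\int f^2dx}{4\pi}\sum_nu_n^2(S^n)^2 . \label{st}
\end{align}
Both operators in the square bracket are regularizations of
$\sigma^n(0)+\tau^n(0)$. The last term is a constant for $S=1/2$, and for any
spin if the $u_n$ are equal. Equation~\ref{st} is therefore a $(\sigma,\tau)$
model with exchange constants $J_n=u_n-u_ku_l/2\pi$. All sufficiently weak
$J_n$ arise in this way. In what follows I use Eq.~\ref{square}.

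The physical states have a fixed fermion parity~\cite{zvd}, whereas $Q$ is odd.
To remedy this, multiply each fermion in Eq.~\ref{q} by $i\tilde\gamma_0$, where
$\tilde\gamma_0$ is the zero momentum mode of $\tilde\gamma$. Their algebra and
${\cal H}$ are unchanged, and $Q$ becomes a physical operator. The modes above
$D$ are free and may be left empty. For each state of the spectator oscillators,
the remaining $2M+3$ Majorana operators act irreducibly on a space of dimension
$2^{M+1}$. The two irreducible representations differ by a common sign of these
operators. This reverses $Q$ and preserves ${\cal H}$, so either may be used.

From now on I take $N=0$. Reversing $a$ and $b$ changes the sign of $F$, and
reversing $\beta_q$, $c_q$ and $\gamma_0$ changes the sign of $\lambda$. I may
therefore assume $\lambda,F>0$. The range $0<J_z<4\pi$ corresponds to
$\lambda<1$, and ferromagnetic $J_z$ to $\lambda>1$.

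I can now state the main results. Let $E_0\ge0$ be the lowest eigenvalue of
$Q^2$. The supersymmetry is spontaneously broken if $E_0$ stays positive as
$L\to\infty$ at fixed $D$. All of the following bounds refer to this limit, in
the sense of lower and upper limits. First, for $0<\lambda<1$ and every $g>0$,
\begin{equation}
(1-\lambda^2)^2\Big[\min\Big(1,\frac{4g^2}{D}\Big)\Big]^\nu
\le\frac{E_0}{F^2}\le\Big[1+\frac{(1-\lambda^2)^2D}{10g^2}\Big]^{-\nu},
\qquad \nu=\frac{\lambda^2}{1-\lambda^2}. \label{A}
\end{equation}
At small $g$ both bounds make $E_0$ proportional to the Kondo scale
$D(g^2/D)^{1/(1-\lambda^2)}$. Second, there is a numerical constant $c>0$ such
that
\begin{equation}
E_0\ge cD\,e^{-\sqrt D/cg}\qquad\text{if}\qquad
\tfrac34\le\lambda^2\le\min\big(2,\,1+cg/\sqrt D\big). \label{B}
\end{equation}
This covers $J_z=0$. On the isotropic line $J_z=J_\perp=J\to0^+$, with
$\alpha D$ fixed, Eqs.~\ref{A} and \ref{B} confine $\ln(D/E_0)$ between two
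multiples of $1/J$. Third,
\begin{equation}
E_0=0\qquad\text{if}\qquad 1<\lambda^2\le2\quad\text{and}\quad
42g^2/D\le1-\lambda^2+\lambda^2\ln\lambda^2 . \label{C}
\end{equation}
At weak coupling this region is a wedge $|J_\perp|\le{\rm const}\times|J_z|$ with
$J_z<0$. Inside it the ground state energy of Eq.~\ref{ham} is exactly
$-g^2/\lambda^2-\lambda^2D/4$. Fourth, for $\lambda^2\le2$ and all imaginary
times $t>0$,
\begin{equation}
\langle a(t)a(0)\rangle\ge{\cal Z}\equiv\frac{E_0}{(1+\lambda^2)^2F^2}.
\label{D}
\end{equation}
Wherever the supersymmetry is broken, a finite part of $a$ never decays.

The proof has four steps, and I assume $\lambda^2\le2$ throughout. The first
step is to find a basis in which the ground state is positive. The operator
$\gamma$ overlaps each of the $2M+1$ one-particle modes, whose energies
$0,\pm q$ are distinct. Tridiagonalization starting from
$\mu_2=-\gamma/\sqrt\Lambda$ therefore produces a complete chain of Majorana
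operators $\mu_2,\dots,\mu_{2M+2}$, with
\begin{equation}
\sum_{q\le D}q\,c_q^\dagger c_q=\frac i2\sum_{l=2}^{2M+1}t_l\,\mu_l\mu_{l+1}
+{\rm const},\qquad 0<t_l\le D.
\end{equation}
Add $\mu_0=a$ and $\mu_1=b$. Represent the chain by Pauli matrices
$X_s,Y_s,Z_s$, $s=0,\dots,M$, through
$\mu_{2s}=Z_0\cdots Z_{s-1}X_s$ and $\mu_{2s+1}=Z_0\cdots Z_{s-1}Y_s$, with the
convention $X_{M+1}=1$. Then $a=X_0$, $2S_z=Z_0\equiv Z$ and
$Z\gamma=-\sqrt\Lambda X_1$. Up to a constant,
\begin{equation}
{\cal H}=-\sum_{s=0}^MK_sX_sX_{s+1}-\sum_{s=1}^Mh_sZ_s
+\sum_{q\le D}q\,\beta_q^\dagger\beta_q+\frac\lambda2Zj , \label{chain}
\end{equation}
where $K_0=g\sqrt\Lambda$, all $K_s>0$, and $0<h_s\le D/2$.

Diagonalize the $Z_s$ and the boson coordinates. The off-diagonal spin terms are
negative and connect all spin configurations, so $e^{-t{\cal H}}$ has a strictly
positive kernel. The spectrum is discrete, and by the Perron--Frobenius theorem
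the ground state $\Omega$ is unique and positive. It follows that
$Q\Omega=m\Omega$, where $m^2=E_0$ and $m$ is a smooth function of $\lambda$ and
$F$. The Hellmann--Feynman theorem, applied to $Q$, gives
\begin{equation}
\partial_Fm=\langle a\rangle\in(0,1],\qquad
\partial_\lambda m=-\tfrac12\sqrt\Lambda\,\langle X_1\rangle<0. \label{hf}
\end{equation}
At $F=0$ a displacement of the bosons gives $m^2=\lambda^2\Delta/8$. Hence
\begin{equation}
-\epsilon\le m\le F+\epsilon,\qquad \epsilon\equiv5\sqrt\Delta. \label{crude}
\end{equation}
Moreover $(Q_0+Fa)^2\ge F^2$, while $\lambda S_z\gamma$ has norm
$\lambda\sqrt\Lambda/2$. So $|m|\ge F-\lambda\sqrt\Lambda/2$, and with
Eq.~\ref{crude},
\begin{equation}
\liminf_{L\to\infty}m\ge F-\tfrac12\lambda\sqrt D. \label{anchor}
\end{equation}

The second step is to evaluate $m=\langle Q\rangle$. Write
$\hat\omega=Q^2-E_0$ for the excitation energy. The equations of motion are
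$[{\cal H},c_q]=-qc_q-g\sqrt\Delta\,Za$ and
$[{\cal H},\beta_q]=-q\beta_q-\frac\lambda2\sqrt{q\Delta}\,Z$. Acting on
$\Omega$, they give
\begin{equation}
c_q\Omega=-\frac{g\sqrt\Delta}{\hat\omega+q}Za\,\Omega,\qquad
\Big(\sqrt q\,\beta_q+\frac\lambda2\sqrt\Delta\,Z\Big)\Omega
=\frac{\lambda\sqrt\Delta}{2}\,\frac{\hat\omega}{\hat\omega+q}Z\,\Omega .
\label{pull}
\end{equation}
Mode $q$ enters $Q$ as $c_q^\dagger$ times the operator in parentheses, plus the
Hermitian conjugate. Therefore
\begin{equation}
m=F\langle a\rangle-\lambda^2F\langle Z\,w(\hat\omega)\,Za\rangle
+\lambda\sqrt{\Delta/8}\,\langle Z\gamma_0\rangle,\qquad
w(\omega)=\Delta\sum_{q\le D}\frac{\omega}{(\omega+q)^2}.
\end{equation}
The sum $w$ approximates the integral $R(\omega)=D/(D+\omega)$. Because the
summand decreases with $q$,
\[
0\le R-w\le\min(1,\Delta/\omega)\le2\Delta/(\omega+\Delta).
\]
Using Eq.~\ref{pull} at $q=\Delta$, the error made in replacing $w$ by $R$ is at
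most
\[
2\lambda^2F\Delta\,\|(\hat\omega+\Delta)^{-1}Za\,\Omega\|
=2\lambda\sqrt\Delta\,\|c_\Delta\Omega\|\le2\lambda\sqrt\Delta .
\]
I obtain the central relation
\begin{equation}
\big|\,m-(1-\lambda^2)F\partial_Fm-\lambda^2Fy\,\big|\le\epsilon,\qquad
y=\langle a\rangle-\langle Z\,R(\hat\omega)\,Za\rangle. \label{ward}
\end{equation}

The third step is to bound $y$. Expand the partition function of
Eq.~\ref{chain} in the $K_s$, integrate out the bosons, and let the temperature
tend to zero at fixed $L$. A history of the spins has a factor $K_s\,dt$ for
each flip generated by bond $s$, multiplied by
\begin{equation}
\exp\Big[\int\!dt\sum_{s\ge1}h_sZ_s(t)
+\frac{\lambda^2}8\iint\!dt\,dt'\,Z(t)\,k(t-t')\,Z(t')\Big],\qquad
k(t)=\Delta\sum_{q\le D}q\,e^{-q|t|}.
\end{equation}
An inserted operator $X_s$ is an extra flip of spin $s$ with unit weight. All
weights are positive. Reversing $Z_1$ on an interval of length $t$ changes a
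weight by a factor between $e^{-Dt}$ and $e^{Dt}$. Reversing $Z$ on such an
interval affects only the interaction between the interval and its complement.
The factor then lies between $e^{-\lambda^2\Phi(t)}$ and $e^{\lambda^2\Phi(t)}$,
where
\begin{equation}
\Phi(t)=\Delta\sum_{q\le D}\frac{1-e^{-qt}}q\le2\ln\Big(1+\frac{Dt}2\Big)\le Dt.
\end{equation}
Here I bounded the sum by an integral and used $1-e^{-x}\le2x/(2+x)$.

Let $W$ denote the sum over histories with $a=X_0$ inserted at time zero, divided
by the partition function. Its total weight is $\langle a\rangle$. Let $n_\theta$
be the number of flips generated by $K_0$ during $(0,\theta)$. Then
$\langle Ze^{-\theta\hat\omega}Za\rangle=W[(-1)^{n_\theta}]$, so
\begin{equation}
y=2\int_0^\infty\!d\theta\,De^{-D\theta}\,W[n_\theta\ {\rm odd}],\qquad
0\le y\le2\langle a\rangle. \label{y}
\end{equation}
Take a history in $W$ with a marked $K_0$ flip at time $t$, and reverse $Z$ on
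$(0,t)$. This removes both the insertion and the marked flip, and leaves an
insertion of $X_1$ at time $t$. The map is a bijection, and hence
\[
W[n_\theta\ {\rm odd}]\le W[n_\theta]\le
K_0\langle X_1\rangle\int_0^\theta e^{\lambda^2\Phi(t)}dt .
\]
By Eq.~\ref{hf}, $K_0\langle X_1\rangle=-2g\,\partial_\lambda m$. The integral
$\int_0^\infty e^{-x}(1+x/2)^{2\lambda^2}dx$ equals $5/2$ at $\lambda^2=1$ and
$21/2$ at $\lambda^2=2$. Thus
\begin{equation}
y\le-C\,\frac gD\,\partial_\lambda m,\qquad
C=10\ \text{ for }\lambda^2\le1,\qquad C=42\ \text{ for }\lambda^2\le2.
\label{yup}
\end{equation}

For a lower bound I keep only $\theta\le1/D$ and $n_\theta=1$. Let $W_t$ be the
normalized sum over histories with $X_1$ inserted at $t$. The same bijection
gives
\[
W[n_\theta=1]\ge K_0e^{-\lambda^2}\int_0^\theta W_t[n_\theta=0]\,dt .
\]
Now $W_t[n_\theta=0]\ge\langle X_1\rangle-W_t[n_\theta]$. Reversing $Z_1$ between
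$t$ and a marked $K_0$ flip leaves a single insertion of $a$. So
$W_t[n_\theta]\le eK_0\theta\langle a\rangle$. Inserting these estimates in
Eq.~\ref{y}, and using $\Lambda\le2D$, I find
\begin{equation}
y\ge-c_1\frac gD\,\partial_\lambda m-c_2\frac{g^2}D\,\partial_Fm,
\label{ylow}
\end{equation}
with positive numerical constants $c_1$ and $c_2$.

The last step is to integrate these inequalities. Suppose $\lambda<1$. Since
$y\ge0$, Eq.~\ref{ward} shows that $(m+\epsilon)F^{-1-\nu}$ does not increase
with $F$. For $F\ge F_0\equiv\sqrt D/2\lambda$, Eq.~\ref{anchor} gives
$\liminf m\ge(1-\lambda^2)F$. For $F<F_0$ it follows that
$\liminf m\ge(1-\lambda^2)F(F/F_0)^\nu$. As $(F/F_0)^2=4g^2/D$, this is the lower
bound in Eq.~\ref{A}.

Next combine Eqs.~\ref{ward} and \ref{yup}. Put $u=\lambda^2$ and $v=CF^2/D$, and
move the couplings along the curve
\begin{equation}
\frac{du}{dl}=-2u^2v,\qquad\frac{dv}{dl}=2(1-u)v , \label{flow}
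\end{equation}
starting from their actual values $u_0,v_0$. The curve exists for all $l>0$ and
does not depend on $L$. Along it $dm/dl\ge m-\epsilon$, so
$e^{-l}(m-\epsilon)$ does not decrease. By Eq.~\ref{crude}, at the starting
point
\begin{equation}
m-\epsilon\le\inf_l\,e^{-l}F(l)=F\exp\Big(-\int_0^\infty u\,dl\Big).
\label{upper}
\end{equation}
The flow conserves $v-1/u-\ln u$. The condition in Eq.~\ref{C} says that this
quantity is at most $-1$. Since $v$ stays positive, $u$ can then never fall to
$1$. The integral in Eq.~\ref{upper} diverges and $|m|\le\epsilon$, which proves
Eq.~\ref{C}.

If instead $u_0<1$, then $v$ grows without limit. The variable $r=1/u-1$ obeys
$dr/dv=1/(1-u)\le1/(1-u_0)$, so $r\le1/\nu+v/(1-u_0)$. Therefore
\begin{equation}
\int_0^\infty u\,dl=\int_{v_0}^\infty\frac{dv}{2vr}
\ge\frac\nu2\ln\Big[1+\frac{(1-u_0)^2}{u_0v_0}\Big].
\end{equation}
With $u_0v_0=10g^2/D$, this is the upper bound in Eq.~\ref{A}.

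To prove Eq.~\ref{B}, combine Eqs.~\ref{ward} and \ref{ylow}. Now put
$v=c_1F^2/D$ and $c_3=c_2/c_1$. The quantity $e^{-l}(m+\epsilon)$ does not
increase along the curve $du/dl=-2u^2v$, $dv/dl=2v(1-u-c_3u^2v)$. The equation
for $v$ as a function of $u$ is linear, with solution
\begin{equation}
v\,e^{-c_3u}=v_0e^{-c_3u_0}+\int_u^{u_0}\frac{1-x}{x^2}e^{-c_3x}dx .
\end{equation}
Let $u_1=\min(u_0,1)$. The negative part of the integral is at most a constant
times $(u_0-u_1)^2$. If $c$ in Eq.~\ref{B} is small enough, this is less than half
of the first term. For $\frac12\le u\le u_0$ I then have
\[
v\ge c_4\big[v_0+\max(u_1-u,0)^2\big],
\]
with another numerical constant $c_4>0$. The curve reaches $u=\frac12$ after a
time $l=\int du/2u^2v\le{\rm const}/\sqrt{v_0}$. Since $u_1\ge\frac34$, it
arrives with $v\ge c_4/16$. There the lower bound already proved gives
$\liminf m\ge{\rm const}\sqrt D$, and multiplying by $e^{-l}$ yields
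Eq.~\ref{B}.

Lastly, $y\le2\langle a\rangle$ in Eq.~\ref{ward} gives
$m\le(1+\lambda^2)F\langle a\rangle+\epsilon$. Because
$\langle ae^{-t\hat\omega}a\rangle\ge\langle a\rangle^2$, Eq.~\ref{D} follows.
This completes the proof.

What do these bounds say about the impurity? In the broken phase
\begin{equation}
\xi=Q\big/\sqrt{{\cal H}+F^2+\lambda^2\Lambda/4}
\end{equation}
is Hermitian, squares to one and commutes with ${\cal H}$. Its ground state
overlap with $a$ is $\partial\sqrt{E_0}/\partial F$, which stays finite as
$L\to\infty$. The zero mode is thus a Goldstone fermion. It has an observable
effect, because a difference between the two transverse couplings adds the
operator ${\cal O}=ia\tilde\gamma$ to Eq.~\ref{ham}~\cite{schofield}. The field
$\tilde\gamma$ is free, with propagator $(1-e^{-Dt})/t$. Hence
\begin{equation}
{\cal Z}\,\frac{1-e^{-Dt}}t\le\langle{\cal O}(t){\cal O}(0)\rangle\le\frac1t .
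\end{equation}
A local Fermi liquid would give $1/t^2$. The scaling dimension $1/2$ of the
channel anisotropy, and the logarithmic divergence of its susceptibility, are
therefore proved for all the couplings covered by Eqs.~\ref{A} and \ref{B}.

I turn now to the dynamics, for which $\lambda$ is unrestricted. By
Eq.~\ref{sza}, $b$ is the superpartner of the impurity spin:
\begin{equation}
Fb=i[Q,S_z]. \label{partner}
\end{equation}
A state $|n\rangle$ with excitation energy $\omega$ may be chosen to have
$Q=\pm\sqrt{E_0+\omega}$. Then
\[
F\,|\langle n|b|\Omega\rangle|
=\big|\pm\sqrt{E_0+\omega}-m\big|\;|\langle n|S_z|\Omega\rangle| .
\]
Let $\rho_A(\omega)=\sum_n|\langle n|A|\Omega\rangle|^2\delta(\omega-\omega_n)$.
Define $\chi''=\pi\rho_{S_z}$, the absorptive local susceptibility, and
${\cal T}=\pi^2g^2\rho_b$. Summing over $n$ gives, at zero temperature,
\begin{equation}
\big(\sqrt{E_0+\omega}-\sqrt{E_0}\big)^2\chi''(\omega)
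\le\frac{{\cal T}(\omega)}{\pi\lambda^2}\le
\big(\sqrt{E_0+\omega}+\sqrt{E_0}\big)^2\chi''(\omega). \label{spec}
\end{equation}
These are inequalities between measures. They hold for every $L$, and so in any
limit $L\to\infty$.

The function ${\cal T}$ is the scattering rate of the $(\sigma,\tau)$ fermion
$\gamma$, in units of the unitarity limit. Rates of this kind were used by Zhang
and Hewson~\cite{zh}, and Schofield stressed that they do not describe the
physical electron. They can nevertheless be measured. In the charge Kondo
circuit~\cite{matveev}, $S_z$ is the charge of a metallic island. The current
through the island is $(e/2)\,dN_{s_-}/dt$, where $N_{s_-}$ counts the fermions
$\psi_{s_-}$. Up to a sign this equals $(ie/2)g\,b\tilde\gamma$. The spectral
density of the free field $\tilde\gamma$ is unity below $D$, so the Kubo formula
gives
\begin{equation}
{\rm Re}\,G(\omega)=\frac{\pi e^2g^2}{4\omega}\int_0^\omega\!\rho_b\,d\omega'
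=\frac{e^2}{2h}\,\frac1\omega\int_0^\omega\!{\cal T}\,d\omega',
\qquad 0<\omega<D.
\end{equation}
This factorization is familiar near the Toulouse point~\cite{vdmf}. With
Eq.~\ref{spec} it ties the conductance to the charge fluctuations at every
coupling. In particular, for $E_0\ll\omega<D$,
\begin{equation}
\frac{d}{d\omega}\big[\omega\,{\rm Re}\,G(\omega)\big]
=\frac{e^2}{2h}\,\pi\lambda^2\omega\,\chi''(\omega)
\Big[1+O\big(\sqrt{E_0/\omega}\big)\Big].
\end{equation}
On the weakly coupled isotropic line the correction is exponentially small in
$1/J$ at fixed $\omega$. In the wedge of Eq.~\ref{C} it vanishes, and the
relation is an identity.

The remaining question is the size of the non-Fermi liquid terms, including the
$T^{1/2}$ resistivity. Unlike the preceding results, this part takes the
established fixed point theory~\cite{al,sg,cit,ml} as input. That theory says
that ${\cal T}(0)=1$. It also says that $b$ and $S_z$ reduce at low energy to the
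same Majorana field of dimension $1/2$, multiplied in the case of $S_z$ by the
zero mode. The low-energy parts of $b\Omega$ and $S_z\Omega$ are then parallel.
Equation~\ref{partner} reads $Fb\Omega=i(Q-m)S_z\Omega$, and as $\omega\to0$ the
eigenvalues of $Q-m$ tend to $0$ or $-2m$. Since ${\cal T}(0)\ne0$, it is the
second that applies. The upper bound in Eq.~\ref{spec} is thus attained:
\begin{equation}
\chi''(0^+)=\frac1{4\pi\lambda^2E_0}. \label{gt}
\end{equation}
A uniform field $B$ couples to $N$ and shifts $\Delta N$ to $-B$. By
Eq.~\ref{ham} it acts on the impurity as a local field $-\lambda B$. So
$\chi_{\rm imp}\simeq(2/\pi)\lambda^2\chi''(0^+)\ln(1/T)$.

Let $\kappa$ be the coefficient of the leading irrelevant operator, normalized to
have the two-point function $t^{-3}$. This is three times the coupling used by
Affleck and Ludwig~\cite{al}. Their results are
$\chi_{\rm imp}\simeq2\kappa^2\ln(1/T)$,
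$C_{\rm imp}\simeq\pi^2\kappa^2T\ln(1/T)$, and a relative change in the
resistivity $\varrho$ of magnitude $\frac43|\kappa|\sqrt{\pi T}$. Comparing the
two forms of $\chi_{\rm imp}$ gives $|\kappa|=1/(2\pi\sqrt{E_0})$, and hence
\begin{equation}
\chi_{\rm imp}\simeq\frac{\ln(1/T)}{2\pi^2E_0},\qquad
\frac{C_{\rm imp}}T\simeq\frac{\ln(1/T)}{4E_0},\qquad
\Big|\frac{\varrho(T)}{\varrho(0)}-1\Big|\simeq\frac23\sqrt{\frac T{\pi E_0}} .
\end{equation}
The coupling left free by the fixed point theory is set by the ground state
energy, with no need for a scaling limit. As a check, Eq.~\ref{A} gives
$E_0\simeq g^2/\lambda^2$ for $\lambda\to0$. Then
$\chi_{\rm imp}\simeq(\lambda^2/\pi\Gamma)\ln(1/T)$, where $\Gamma=2\pi g^2$ is
the level width. This is the result of expanding about the Toulouse
point~\cite{sg}.

To summarize, the two bosonized forms of the channel symmetric Kondo model are
both supersymmetric. The supercharge gives the Majorana zero mode explicitly, and
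shows that it persists from the Toulouse point down to arbitrarily weak
antiferromagnetic exchange. It also provides an order parameter $E_0$ for the
Kondo phase and relates the conductance to the susceptibility. The results are
limited in three ways. They require equal channel couplings. The proofs are for
the matched cut-off of Eq.~\ref{ham}; other cut-offs should share the universal
consequences, but I have not proved this. Finally, the constants in
Eqs.~\ref{B} and \ref{C} are not optimal, so at weak coupling the phase boundary
is located only between two wedges.

\end{document}
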